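\documentclass[letterpaper,10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Oo}{\mathcal{O}}
\DeclareMathOperator{\red}{red}

\title{Minimal Terracini loci in $\PP^3$ and nets of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of the classification, due to Ballico and Brambilla, of the sets of fewer than $2d$ points of $\PP^3$ which are minimally Terracini in degree $d$, and we extend its range from $d\ge17$ to $d\ge4$. The same method recovers their criterion for the existence of Terracini sets in $\PP^n$.
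\end{abstract}

\maketitle

\section{Introduction}

{\it Terracini loci}, defined by Ballico and Chiantini \cite{BC}, parametrize the finite subsets of a projective variety at which the tangent spaces are linearly dependent. For Veronese varieties, studied for instance in \cite{BB,CG,GSTT}, this is a question on interpolation with double points.

For a finite set $S\subset\PP^n$, let $2S$ be the scheme with ideal sheaf $\Ii_S^2$. As in \cite{BB}, we write $\TT(n,d;x)$ for the family of sets $S$ of $x$ points which span $\PP^n$ and satisfy
$$h^0(\Ii_{2S}(d))>0\quad\text{and}\quad h^1(\Ii_{2S}(d))>0.$$
Its members are called {\it Terracini sets}. Ballico and Brambilla found their possible cardinalities.

\begin{theorem}[{\cite[Theorem 1.1]{BB}}]\label{exist}
Let $n,d,x$ be positive integers.

\quad (i) The locus $\TT(n,d;x)$ is empty when $n=1$, when $d=2$, and when $(n,d)=(2,3)$.

\quad (ii) For $n\ge2$, $d\ge3$ and $(n,d)\ne(2,3)$, it is non-empty exactly when $x\ge n+\lceil d/2\rceil$.
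\end{theorem}

A set $S\in\TT(n,d;x)$ is {\it minimally Terracini}, a notion which comes from \cite{BBS}, if $h^1(\Ii_{2T}(d))=0$ for every proper subset $T$ of $S$. These sets form the locus $\TT(n,d;x)'$. The main results of \cite{BB} determine this locus for $n=3$ and $x<2d$. We prove them in the following form.

\begin{theorem}\label{main}
Let $d\ge4$ and let $S\subset\PP^3$ be a set of $x<2d$ points. Then $S\in\TT(3,d;x)'$ if and only if $x=1+\lceil 3d/2\rceil$ and $S$ lies on a rational normal cubic.
\end{theorem}

Since $1+\lceil 3d/2\rceil<2d$ for $d\ge4$, this statement contains:
\begin{itemize}
\item \cite[Theorem 1.3]{BB}, the emptiness for $2x\le 3d+1$ and $d\ge4$;
\item \cite[Theorem 1.4]{BB}, the case $x=1+\lceil 3d/2\rceil$, stated there for $d\ge7$;
\item \cite[Theorem 1.5]{BB}, the emptiness for $1+\lceil 3d/2\rceil<x<2d$, stated there for $d\ge17$.
\end{itemize}
The hypothesis $x<2d$ cannot be relaxed, because of the examples on elliptic quartics in \cite[Section 6]{BB}.

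The proofs in \cite{BB} start from a {\it critical scheme} $Z\subset 2S$ and take successive residual schemes with respect to planes and quadrics. They need a theorem of Ellia and Peskine on plane schemes \cite{EP}, an analogue of it in $\PP^3$, and a long case analysis involving reducible cubic and quartic curves. We keep the critical scheme, but we look only at its Hilbert function. Two inequalities show that $Z$ lies on exactly three independent quadrics and on at most ten independent cubics. The quadrics then have two linear syzygies, and these parametrize the rational normal cubic. No residual schemes and no induction on $d$ are needed.

The tools are classical, and we include the short proofs of the cases we use, so that no result is quoted. Lemma \ref{growth} is a weak form of Macaulay's theorem \cite{M}. Lemma \ref{duality} combines the Cayley--Bacharach inequality for Hilbert functions (see \cite{GKR,K}) with the basic properties of critical schemes from \cite{BB}, which go back to Chandler's curvilinear lemma \cite{C}. Lemma \ref{net} is a Hilbert--Burch argument; the idea of recovering a rational normal curve from linear syzygies is that of Green's strong Castelnuovo lemma \cite{G}, see also \cite{CRV}. Our contribution is to observe that, through Proposition \ref{bounds}, these facts give the whole classification.

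The closest earlier works are the following. In the plane, Ballico and Brambilla \cite{BB2} study critical schemes through the numerical character, which encodes the Hilbert function. Picoco \cite{P} shows that a set of at most $4d-5$ points with the Cayley--Bacharach property in degree $d$ lies on a curve of degree $3$. For reduced schemes, Li and Liu \cite{LL} use the same bilinear form as in Lemma \ref{duality}, and they deduce the bound of Proposition \ref{bounds}(ii) in every dimension from a Kneser-type theorem; see also Dao and Suresh-Babu \cite{DS}. The critical schemes which occur in Theorem \ref{main} are never reduced.

Section \ref{prel} proves the two inequalities. Section \ref{first} derives from them bounds for the degree of a critical scheme, and Theorem \ref{exist}. Section \ref{cubics} deals with nets of quadrics, and Section \ref{space} with the proof of Theorem \ref{main}.

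\section{Preliminaries and notation}\label{prel}

The ground field $\KK$ is algebraically closed; its characteristic plays no role. A {\it conic} is any plane curve of degree $2$, possibly reducible or non-reduced.

Let $Z\subset\PP^n$ be a zero-dimensional scheme, and let $\langle Z\rangle$ be the smallest linear space containing it as a subscheme. Choose affine coordinates on the complement of a hyperplane disjoint from $Z$. Let $A=H^0(\Oo_Z)$ and let $V_i\subseteq A$ be the image of the polynomials of degree at most $i$. The Hilbert function of $Z$ and its first difference are
$$H(i)=\dim V_i,\qquad \Delta(i)=H(i)-H(i-1).$$
Thus $H(0)=1$, $\Delta(1)=\dim\langle Z\rangle$ and, for $i\ge0$,
$$h^0(\Ii_Z(i))=\binom{n+i}{n}-H(i),\qquad h^1(\Ii_Z(i))=\deg(Z)-H(i).$$
We call $Z$ {\it $d$-dependent} if $h^1(\Ii_Z(d))>0$, that is, if $V_d\ne A$. A zero-dimensional scheme with a $d$-dependent subscheme is itself $d$-dependent.

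\begin{lemma}\label{count}
Let $C\subset\PP^n$ be a line, a conic or a rational normal cubic, let $e=\deg(C)$ and let $d\ge1$. If $T\subset C$ is finite and $2\#T\ge ed+2$, then $2T$ is $d$-dependent.
\end{lemma}

\begin{proof}
The Zariski tangent spaces of $C$ are non-zero, so $\deg(2T\cap C)\ge 2\#T\ge ed+2$. The restriction of forms of degree $d$ to $2T\cap C$ factors through $H^0(\Oo_C(d))$, which has dimension $ed+1$. Hence it is not surjective.
\end{proof}

\begin{lemma}\label{growth}
For any zero-dimensional scheme and any $1\le i\le j$ we have
$$\Delta(i)\ge\min\{i+1,\Delta(j)\}.$$
\end{lemma}

\begin{proof}
For a set $M$ of monomials of degree $t$, let $\partial M$ be the set of monomials of degree $t-1$ which divide some member of $M$. We claim that
$$\#\partial M\ge\#M\quad\text{whenever}\quad 1\le\#M\le t,$$
and we use induction on $\#M$. Pick a variable $y$ dividing a member of $M$. If it divides all of them, the quotients by $y$ prove the claim. Otherwise write $M=M_0\sqcup yM_1$, where $M_0$ consists of the members not divisible by $y$. Both $M_0$ and $M_1$ have at most $\#M-1\le t-1$ elements, so the inductive hypothesis applies to them. The claim follows, since $\partial M_0$ and $y\,\partial M_1$ are disjoint subsets of $\partial M$.

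Now order the monomials in the affine coordinates first by degree and then lexicographically. Call a monomial {\it standard} if its class in $A$ is not a linear combination of classes of smaller monomials. The standard monomials of degree at most $i$ give a basis of $V_i$, so exactly $\Delta(i)$ of them have degree $i$. Multiples of a non-standard monomial are non-standard, so divisors of a standard monomial are standard. Applying the claim to a set of $\min\{i+1,\Delta(i+1)\}$ standard monomials of degree $i+1$, we get $\Delta(i)\ge\min\{i+1,\Delta(i+1)\}$. The lemma follows by iteration.
\end{proof}

\begin{definition}
A zero-dimensional scheme is {\it $d$-critical} if it is $d$-dependent and none of its proper subschemes is $d$-dependent.
\end{definition}

Every $d$-dependent scheme contains a $d$-critical one. For subschemes of $2S$ this is the notion used in \cite{BB}, by part (iii) of the next lemma.

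\begin{lemma}\label{duality}
Let $Z$ be a $d$-critical scheme of degree $z$. Then:

\quad (i) $H(d)=z-1$;

\quad (ii) $H(i)+H(d-i)\le z$ for $0\le i\le d$;

\quad (iii) if $Z\subseteq 2S$ for a finite set $S$, then $z\le 2\#Z_{\red}$.
\end{lemma}

\begin{proof}
A minimal non-zero ideal of $A$ defines a subscheme of degree $z-1$, which is not $d$-dependent. Hence $z-1\le H(d)<z$, and (i) holds.

Take a non-zero linear map $\lambda\colon A\to\KK$ vanishing on $V_d$, and consider the symmetric bilinear form $(f,g)\mapsto\lambda(fg)$ on $A$. Its kernel $J$ is an ideal on which $\lambda$ vanishes. So $\lambda$ descends to $A/J$, and the subscheme defined by $J$ is $d$-dependent. As $Z$ is critical, $J=0$ and the form is non-degenerate. The subspaces $V_i$ and $V_{d-i}$ are orthogonal, which gives (ii).

The local factors $A_p$ of $A$, for $p\in Z_{\red}$, are mutually orthogonal, so the form is non-degenerate on each of them. If $Z\subseteq 2S$, the maximal ideal of $A_p$ has square zero, hence it is orthogonal to itself. Therefore $2(\dim A_p-1)\le\dim A_p$, i.e.\ $\dim A_p\le2$. This gives (iii).
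\end{proof}

\section{First results on critical schemes}\label{first}

Lemma \ref{duality} bounds $\Delta$ from below near degree $d$, and Lemma \ref{growth} carries the bound to the lower degrees.

\begin{proposition}\label{bounds}
Let $d\ge2$, let $Z\subset\PP^n$ be a $d$-critical scheme of degree $z$ and set $m=\dim\langle Z\rangle$. Then $m\ge1$ and:

\quad (i) $z\ge d+2m$;

\quad (ii) if $m\le3$, then $\Delta(i)\ge m$ for $1\le i\le d$, and $z\ge md+2$;

\quad (iii) if $d\ge4$ and $H(2)\ge8$, then $z\ge4d$.
\end{proposition}

\begin{proof}
A reduced point is not $d$-dependent, so $m\ge1$. By Lemma \ref{duality},
$$\Delta(d)=z-1-H(d-1)\ge H(1)-1=m.$$
Hence $\Delta(i)\ge\min\{3,m\}$ for $2\le i\le d$, by Lemma \ref{growth}. Since $\Delta(1)=m$ and $z=H(d)+1$, we obtain (ii). We also obtain (i), because
$$z\ge H(1)+H(d-1)\ge 2H(1)+(d-2)=d+2m.$$

Under the hypotheses of (iii), Lemma \ref{duality} gives
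$$\Delta(d-1)+\Delta(d)=z-1-H(d-2)\ge H(2)-1\ge7.$$
One of the two summands is at least $4$, so $\Delta(i)\ge4$ for $3\le i\le d-2$, by Lemma \ref{growth}. Therefore
\[z\ge H(2)+H(d-2)\ge 2H(2)+4(d-4)\ge4d.\qedhere\]
\end{proof}

\subsection{Proof of Theorem \ref{exist}}
This subsection is not needed for Theorem \ref{main}. Let $u_0,\dots,u_n$ be homogeneous coordinates, with coordinate points $e_0,\dots,e_n$.

\begin{proof}[Proof of Theorem \ref{exist}]
(i) Suppose $S\in\TT(n,d;x)$. No line bundle on $\PP^1$ has both $h^0>0$ and $h^1>0$, so $n\ne1$. As $S$ spans $\PP^n$, we may assume that it contains $e_0,\dots,e_n$. Then in a form of degree $d$ vanishing on $2S$ each variable has exponent at most $d-2$. For $d=2$ the form is zero, a contradiction. For $(n,d)=(2,3)$ it is a multiple of $u_0u_1u_2$. This forces $S=\{e_0,e_1,e_2\}$ and $h^0(\Ii_{2S}(3))=1=10-\deg(2S)$, so $h^1(\Ii_{2S}(3))=0$, again a contradiction.

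\smallskip

(ii) Let $S\in\TT(n,d;x)$, take a $d$-critical scheme $Z\subseteq2S$ and set $m=\dim\langle Z\rangle$. By Lemma \ref{duality}(iii) and Proposition \ref{bounds}(i), at least $m+d/2$ points of $S$ lie in $\langle Z\rangle$. At least $n-m$ lie outside it, because $S$ spans $\PP^n$. Thus $x\ge n+\lceil d/2\rceil$.

Conversely, given $x\ge n+\lceil d/2\rceil$, let $S$ consist of $e_2,\dots,e_n$ and of $x-n+1$ points of the line $\langle e_0,e_1\rangle$. Then $S$ spans $\PP^n$, and $2S$ is $d$-dependent by Lemma \ref{count}. The form $u_0^{d-2}u_2^2$ if $d\ge4$, or $u_0u_2u_3$ if $d=3$ and $n\ge3$, vanishes on $2S$. So $S\in\TT(n,d;x)$.
\end{proof}

\section{Rational normal cubics}\label{cubics}

The following lemma produces the curve. It makes no assumption of general position.

\begin{lemma}\label{net}
Let $W$ be a $3$-dimensional vector space of quadratic forms on $\PP^3$ without a common factor. Assume that the products of the elements of $W$ by linear forms span a space of dimension at most $10$. Let $S$ be a set of common zeros of $W$ which spans $\PP^3$. Then $S$ lies either on the union of a line and a conic, or on a rational normal cubic.
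\end{lemma}

\begin{proof}
Let $Q=(Q_1,Q_2,Q_3)$ be a basis of $W$. By a {\it syzygy} we mean a triple $a=(a_1,a_2,a_3)$ of linear forms with $\sum a_iQ_i=0$. The syzygies form a vector space of dimension at least $12-10=2$.

\smallskip

\quad (a) Suppose that the entries of some non-zero syzygy $a$ are linearly dependent. After a change of basis of $W$ we have $a_3=0$, so $a_1Q_1+a_2Q_2=0$. The forms $a_1,a_2$ are linearly independent, because $Q_1,Q_2$ are. By unique factorization, $Q_1=a_2\ell$ and $Q_2=-a_1\ell$ for a linear form $\ell$, which by hypothesis does not divide $Q_3$. Hence $S$ lies on the union of the line $\{a_1=a_2=0\}$ and the conic $\{\ell=Q_3=0\}$.

\smallskip

\quad (b) Suppose that every non-zero syzygy has linearly independent entries, and take two linearly independent syzygies $a,b$. Let $F=\KK(u_0,\dots,u_3)$. By unique factorization, if $v$ is a triple of polynomials without a common factor, $f\in F$, and $fv$ has polynomial entries, then $f$ is a polynomial.

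Taking $v=a$, we see that a relation $b=fa$ with $f\in F$ would force $f\in\KK$. So the $2\times3$ matrix with rows $a,b$ has rank $2$ over $F$, and its kernel is spanned by $Q$. This kernel contains the triple $a\times b$ of signed $2\times2$ minors. Taking $v=Q$ and comparing degrees, we get $a\times b=cQ$ with $c\in\KK$.

Thus the minors vanish at every $p\in S$, that is, the three entries of $sa+tb$ vanish at $p$ for some $(s:t)\in\PP^1$. For every $(s:t)$ these entries are independent linear forms, so they have a single common zero $\varphi(s:t)\in\PP^3$. By Cramer's rule the four coordinates of $\varphi$ are cubic forms in $s,t$. They are linearly independent, since $S\subseteq\varphi(\PP^1)$ spans $\PP^3$. Hence $\varphi(\PP^1)$ is a rational normal cubic containing $S$.
\end{proof}

\section{Minimally Terracini sets in $\PP^3$}\label{space}

\begin{proof}[Proof of Theorem \ref{main}]
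In Steps (a)--(c) we assume $S\in\TT(3,d;x)'$. Step (d) proves the converse.

\smallskip

\quad {\bf Step (a).} {\it The net of quadrics.}
Take a $d$-critical scheme $Z\subseteq2S$. Since $Z\subseteq 2(Z_{\red})$, the minimality of $S$ gives $Z_{\red}=S$, and so $\langle Z\rangle=\PP^3$. By Proposition \ref{bounds}(ii) and Lemma \ref{duality}(iii),
\begin{equation}\label{range}
3d+2\le\deg(Z)\le2x<4d.
\end{equation}
Proposition \ref{bounds}(iii) now gives $H(2)\le7$, while Proposition \ref{bounds}(ii) gives $H(2)\ge7$ and $H(3)\ge10$. Therefore $W=H^0(\Ii_Z(2))$ has dimension $10-7=3$. Its products by linear forms lie in $H^0(\Ii_Z(3))$, which has dimension at most $20-10=10$.

\smallskip

\quad {\bf Step (b).} {\it The elements of $W$ have no common factor.}
Otherwise $W=\ell U$, where $\ell$ is a linear form and $U$ is the space of linear forms vanishing at a point $p$. Then $S\setminus\{p\}$ lies on the plane $\{\ell=0\}$. Since $S$ spans $\PP^3$, we have $p\in S$ and $\ell(p)\ne0$. The forms $\ell^2G$ with $\deg(G)=d-2\ge1$ vanish on $2(S\setminus\{p\})$ and restrict onto $H^0(\Oo_{2p}(d))$. By minimality, the forms of degree $d$ restrict onto $H^0(\Oo_{2(S\setminus\{p\})}(d))$. Hence they restrict onto $H^0(\Oo_{2S}(d))$, contradicting $h^1(\Ii_{2S}(d))>0$.

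\smallskip

\quad {\bf Step (c).} {\it The curve and the number of points.}
By Steps (a) and (b), Lemma \ref{net} applies to $W$ and $S$. Suppose that $S\subset L\cup D$, with $L$ a line and $D$ a conic. The sets $S\cap L$ and $S\cap D$ are planar, so they are proper subsets of $S$. By minimality and Lemma \ref{count}, we have $2\#(S\cap L)\le d+1$ and $\#(S\cap D)\le d$. Thus $2x\le3d+1$, contradicting \eqref{range}.

Hence $S$ lies on a rational normal cubic. By \eqref{range} there is a subset $T\subseteq S$ of $1+\lceil3d/2\rceil$ points. The scheme $2T$ is $d$-dependent by Lemma \ref{count}, so $T=S$ and $x=1+\lceil3d/2\rceil$.

\smallskip

\quad {\bf Step (d).} {\it The converse.}
Let $S$ consist of $x=1+\lceil3d/2\rceil$ points of a rational normal cubic $C$. Any four points of $C$ are linearly independent, so $S$ spans $\PP^3$. The square of a quadratic form vanishing on $C$ vanishes on $2S$, so $h^0(\Ii_{2S}(d))>0$ for $d\ge4$. Together with Lemma \ref{count}, this shows that $S\in\TT(3,d;x)$.

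Let $T\subseteq S$ be such that $2T$ is $d$-dependent. Take a $d$-critical scheme $Z\subseteq2T$ and set $m=\dim\langle Z\rangle\ge1$. By Proposition \ref{bounds}(ii) and Lemma \ref{duality}(iii),
$$md+2\le2\#Z_{\red}.$$
If $m\le2$, then $\#Z_{\red}\le m+1$, and we get $d\le2$, which is false. So $m=3$ and $\#T\ge\#Z_{\red}\ge1+\lceil3d/2\rceil$. Thus $T=S$, and $S\in\TT(3,d;x)'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBS} E. Ballico, A. Bernardi and P. Santarsiero, {\it Terracini locus for three points on a Segre variety}, arXiv:2012.00574.

\bibitem{BB} E. Ballico and M.C. Brambilla, {\it Minimal Terracini loci in projective space}, Atti Accad. Naz. Lincei Cl. Sci. Fis. Mat. Natur. 35 (2024), no.~2, 175--213; arXiv:2306.07161.

\bibitem{BB2} E. Ballico and M.C. Brambilla, {\it Minimal Terracini loci in the plane: gaps and non-gaps}, arXiv:2401.17930.

\bibitem{BC} E. Ballico and L. Chiantini, {\it On the Terracini locus of projective varieties}, Milan J. Math. 89 (2021), 1--17.

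\bibitem{CRV} M.P. Cavaliere, M.E. Rossi and G. Valla, {\it Quadrics through a set of points and their syzygies}, Math. Z. 218 (1995), 25--42.

\bibitem{C} K.A. Chandler, {\it A brief proof of a maximal rank theorem for generic double points in projective space}, Trans. Amer. Math. Soc. 353 (2001), 1907--1920.

\bibitem{CG} L. Chiantini and F. Gesmundo, {\it Decompositions and Terracini loci of cubic forms of low rank}, arXiv:2302.03715.

\bibitem{DS} H. Dao and S. Suresh-Babu, {\it Endomorphism towers of graded powers, syzygies and points in projective space}, arXiv:2612.25415.

\bibitem{EP} Ph. Ellia and Ch. Peskine, {\it Groupes de points de $\mathbf{P}^2$: caract\`ere et position uniforme}, in: Algebraic geometry (L'Aquila, 1988), Lecture Notes in Math. 1417, Springer, 1990, 111--116.

\bibitem{GSTT} F. Galuppi, P. Santarsiero, D.A. Torrance and E. Teixeira Turatti, {\it Geometry of first nonempty Terracini loci}, arXiv:2311.09067.

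\bibitem{GKR} A.V. Geramita, M. Kreuzer and L. Robbiano, {\it Cayley--Bacharach schemes and their canonical modules}, Trans. Amer. Math. Soc. 339 (1993), 163--189.

\bibitem{G} M. Green, {\it Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. 19 (1984), 125--171.

\bibitem{K} M. Kreuzer, {\it On the canonical module of a $0$-dimensional scheme}, Canad. J. Math. 46 (1994), 357--379.

\bibitem{LL} H. Li and X. Liu, {\it Sharp bounds for minimal dependencies of linear-form powers}, arXiv:2606.24349.

\bibitem{M} F.S. Macaulay, {\it Some properties of enumeration in the theory of modular systems}, Proc. London Math. Soc. 26 (1927), 531--555.

\bibitem{P} N. Picoco, {\it Geometry of points satisfying Cayley--Bacharach conditions and applications}, arXiv:2201.01665.

\end{thebibliography}

\end{document}
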